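\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand\cc{\mathbb{C}}
\newcommand\zz{\mathbb{Z}}
\newcommand\ff{\mathbb{F}}
\newcommand\pp{\mathbb{P}}
\newcommand\fg{\mathfrak{g}}
\newcommand\tX{\widetilde{X}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\MLdeg}{MLdeg}

\title[Sharper bounds for the maximum likelihood degree]{Sharper topological bounds for the maximum likelihood degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur and Wang bounded the maximum likelihood degree of a very affine variety by its signed intersection-cohomology Euler characteristic. We lower this bound in two ways. The coefficients may lie in any field, and each component of the singular locus of the normalization contributes a correction determined by its link. In codimension two the correction is given by a closed formula and is optimal for every link. For surfaces this gives the best possible correction in terms of the links. We also construct a surface showing that the least upper bound invariant under homeomorphisms is not given by any such correction.
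\end{abstract}

\maketitle

\section{Maximum likelihood degree}

Many statistical models for discrete data are algebraic varieties, and fitting such a model means solving a system of polynomial equations. The number of complex solutions for generic data was introduced in \cite{CHKS} as a measure of the difficulty of this task. This note is about how closely the topology of the model controls that number. For the statistical background, see \cite{HS}.

Throughout, $X$ is a very affine variety of dimension $d$, by which we mean a closed irreducible subvariety of a torus $G=(\cc^*)^n$ with coordinates $p_1,\dots,p_n$.

\begin{defn}
The \textbf{maximum likelihood degree} $\MLdeg(X)$ is the number of zeros of the restriction of $\sum\lambda_i\,dp_i/p_i$ to the regular locus $X_{\reg}$, for generic $\lambda\in\cc^n$.
\end{defn}

Huh \cite{Hu} proved that $\MLdeg(X)=(-1)^d\chi(X)$ if $X$ is smooth. Huh and Sturmfels \cite{HS} expected $(-1)^d\chi(X)$ to remain an upper bound for singular models. Budur and Wang disproved this and found a substitute. For a field $k$, write
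$$I\chi(X;k)=\sum_i(-1)^i\dim_k IH^i(X;k).$$

\begin{theorem}[{\cite[Theorem 1.4]{BW}}]\label{bw}
$\MLdeg(X)\le(-1)^dI\chi(X;\cc)$.
\end{theorem}

Rodriguez and Wang \cite{RW} later gave an exact formula in terms of local Euler obstructions. These are not topological invariants, as a cuspidal curve shows, and to our knowledge Theorem \ref{bw} has remained the best general topological bound.

Our improvement involves the links of the singularities. Let $\nu:\tX\to X$ be the normalization, and let $S$ be an irreducible component of $\tX_{\sing}$, of codimension $c\ge2$. A transversal slice at a general point of $S$ is a normal isolated singularity of dimension $c$. Its link $L_S$ is a closed oriented manifold of dimension $2c-1$.

\begin{defn}\label{def}
Let $L$ be the link of a normal isolated singularity of dimension $c\geq 2$. A \textbf{skeleton} of $L$ is a finite CW complex $F$ of dimension at most $c-1$, together with a $(c-1)$-connected map $F\to L$.

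If $c=2$, choose a resolution. Let $E$ be the reduced exceptional divisor and $K$ the canonical class. Let $Z$ be Artin's fundamental cycle, the least nonzero effective exceptional divisor that meets every component of $E$ nonpositively. Put
$$e(L)=Z\cdot(Z-K-E).$$
If $c\ge3$, put $e(L)=\chi(F)$ for a skeleton $F$ that maximizes $(-1)^c\chi(F)$. In both cases, put
$$h_k(L)=\sum_{i<c}(-1)^i\dim_k H^i(L;k),\qquad \delta_k(L)=(-1)^c\big(h_k(L)-e(L)\big).$$
\end{defn}

We will see in Section \ref{secM} that $e(L)$ is well defined and depends only on the oriented manifold $L$, and that $\delta_k(L)\ge0$.

\begin{theorem}\label{main}
For every very affine variety $X$ of dimension $d$ and every field $k$,
$$\MLdeg(X)+\sum_S\delta_k(L_S)\MLdeg(\nu(S))\ \le\ (-1)^dI\chi(X;k)\ \le\ (-1)^dI\chi(X;\cc),$$
where $S$ runs over the irreducible components of $\tX_{\sing}$.
\end{theorem}

This gives bounds that depend only on $X$ as an oriented stratified space.

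\begin{cor}\label{cor}
We have
$$\MLdeg(X)\le(-1)^dI\chi(X;k)-\sum_S\delta_k(L_S),$$
where the sum is over those $S$ with $I\chi(\nu(S);\cc)\ne0$. If $\tX$ has isolated singularities, for instance if $X$ is a surface, this reads
\begin{equation}\label{isol}
\MLdeg(X)\le(-1)^d\Big(\chi(\tX_{\reg})+\sum_{y\in\tX_{\sing}}e(L_y)\Big).
\end{equation}
\end{cor}

The gain can be large, and it occurs for standard models. For symmetric matrices of bounded rank, the bound with $k=\ff_2$ is always an equality. For $5\times5$ matrices of rank at most $4$ it gives $270$, where Theorem \ref{bw} gives $1664$. For normal surfaces with rational singularities, (\ref{isol}) is an equality, while Theorem \ref{bw} is strict as soon as there is a singular point.

In codimension two the correction cannot be increased, for any link and in any dimension.

\begin{theorem}\label{sharp}
Let $d\ge2$, and let $L_1,\dots,L_r$ be oriented links of normal surface singularities. There is a normal very affine variety $X\subset\{\sum p_i=1\}$ of dimension $d$ with the following properties. Its singular locus is a disjoint union of smooth subvarieties $S_1,\dots,S_r$ with $L_{S_i}=L_i$ and $\MLdeg(S_i)=1$, and for every field $k$,
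$$\MLdeg(X)=(-1)^dI\chi(X;k)-\sum_i\delta_k(L_i).$$
\end{theorem}

Thus for surfaces, (\ref{isol}) is the least bound obtained by adding to the Euler characteristic a function of the oriented links. One might hope that it is the least topological bound of any kind. Let $B(X)$ be the maximum of $\MLdeg(X')$ over all very affine $X'$ homeomorphic to $X$. This is the least upper bound invariant under homeomorphisms, and it is not local.

\begin{theorem}\label{global}
There are normal very affine surfaces $X_0$ and $X$, each with a single singular point and with the same oriented link $L$, such that
$$B(X_0)=\chi((X_0)_{\reg})+e(L),\qquad B(X)=\chi(X_{\reg})+e(L)-23.$$
\end{theorem}

We do not determine $B(X)$ in general, and we do not claim that $\delta_k(L)$ is optimal for every link with $c\ge3$.

As in \cite{BW}, the starting point is the index formula of Franecki and Kapranov \cite{FK}. The comparison of fields rests on an observation of Vilonen and Williamson \cite{VW}. For rational homology sphere links, N\'emethi and Tosun \cite{NT} showed that the fundamental cycle minimizes the Milnor number of a function; we give a direct proof for all links. Our use of Winters' theorem to realize that minimum follows \cite{NP}. Theorem \ref{global} uses the principle that topology remembers maps to curves, which we take from \cite{Ara,Ca}.

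\section{Milnor fibres}\label{secM}

In this section we show that $e(L)$ bounds the Euler characteristics of Milnor fibres, and that the bound is attained when $c=2$. Let $(Y,y)$ be a normal isolated singularity of dimension $c\ge2$ with link $L$.

If $F$ is a skeleton of $L$, the two spaces have the same Betti numbers below degree $c-1$. Therefore
\begin{equation}\label{skel}
(-1)^c\big(h_k(L)-\chi(F)\big)=b_{c-1}(F;k)-b_{c-1}(L;k)\ge0 .
\end{equation}
So for $c\ge3$ the maximum in Definition \ref{def} exists, and $\delta_k(L)\ge0$.

Suppose that $c=2$. For an exceptional divisor $D$ on a resolution, write
$$q(D)=D\cdot(D-K-E).$$
Let $\sigma$ be the blow-up of a point of multiplicity $b\ge1$ on $E$, with exceptional curve $A$. Then $K+E$ is replaced by $\sigma^*(K+E)+(2-b)A$. Hence, for every integer $a\ge0$,
\begin{equation}\label{blow}
q(\sigma^*D+aA)=q(D)-a(a+b-2)\le q(D),
\end{equation}
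with equality if $a=0$. The fundamental cycle pulls back to the fundamental cycle, so $e(L)=q(Z)$ does not depend on the resolution. The oriented link determines the graph of the minimal good resolution \cite{Ne}, and therefore determines $e(L)$.

\begin{prop}\label{milnor}
Let $f:(Y,y)\to(\cc,0)$ have no critical points on $Y\setminus\{y\}$, and let $F$ be its Milnor fibre. Then $F$ is homotopy equivalent to a skeleton of $L$, and
$$(-1)^c\chi(F)\le(-1)^ce(L).$$
If $c=2$ and $D$ is the exceptional part of the divisor of $f$ on the minimal resolution, then more precisely $\chi(F)\le q(D)\le e(L)$.
\end{prop}

\begin{proof}
The function $f$ defines an open book on $L$ with page $F$; see \cite{CNP}. So $L$ is the union of two copies of $F\times[0,1]$ along their boundaries. Being a Stein domain, $F$ has a handle decomposition with handles of index at most $c-1$. Turning the second copy upside down, we obtain $L$ from the first by attaching handles of index at least $c$. This proves the first assertion, and the inequality for $c\ge3$.

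Let $c=2$. On any resolution, write $\operatorname{div}(f)=D+C$, where $C$ is the strict transform, which is reduced. If $E\cup C$ has simple normal crossings, A'Campo's formula \cite{AC} gives $\chi(F)=\sum_v n_v\chi(E_v^\circ)$. Here $D=\sum n_vE_v$, and $E_v^\circ$ is the part of the component $E_v$ lying on no other component of $E\cup C$. By adjunction, $\chi(E_v^\circ)=-E_v\cdot(K+E+C)$. Since $E_v\cdot C=-E_v\cdot D$, we get
\begin{equation}\label{acampo}
\chi(F)=q(D).
\end{equation}
Such a resolution is reached from the minimal one by blowing up points. Each step replaces $D$ by $\sigma^*D+aA$, where $a$ is the multiplicity of $C$ at the centre. By (\ref{blow}), we have $\chi(F)\le q(D)$ on the minimal resolution.

On the minimal resolution, $K\cdot E_v\ge0$ for all $v$. Put $d_v=-D\cdot E_v\ge0$ and $z_v=-Z\cdot E_v\ge0$. By the definition of $Z$, we have $D=Z+M$ with $M=\sum m_vE_v$ effective. Then
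\begin{align*}
q(Z)-q(D)&=M\cdot K+M\cdot E-M\cdot(D+Z)\\
&=M\cdot K+\sum_v\big((m_v-1)d_v+(m_v+1)z_v\big).
\end{align*}
The terms with $m_v\ge1$ are nonnegative. If $m_v=0$, the term equals $z_v-d_v=M\cdot E_v$, which is nonnegative because $E_v$ is not a component of $M$. Hence $q(D)\le q(Z)$.
\end{proof}

\begin{prop}\label{realize}
Let $L_1,\dots,L_r$ be oriented links of normal surface singularities. There is an irreducible normal quasi-projective surface with exactly $r$ singular points $y_1,\dots,y_r$, having these links, and with the following property. In any embedding of the germ at $y_i$, the Milnor fibre of a general linear form has Euler characteristic $e(L_i)$.
\end{prop}

\begin{proof}
Take good resolution graphs for the $L_i$, with fundamental cycles $Z_i$. Add one rational curve $C$ of self-intersection $\sum Z_i^2$, meeting each component $E_v$ of $Z_i$ transversally in $-Z_i\cdot E_v$ points. The cycle $C+\sum Z_i$ is connected and has intersection number zero with each of its components. By Winters' theorem \cite[Corollary 4.3]{Wi}, any such configuration, with its genera and multiplicities, occurs as a normal crossing fibre of a proper morphism from a smooth complex surface to a smooth curve.

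The component $C$ has multiplicity one. So after an \'etale base change there is a section that meets this fibre only in $C$. By \cite[\S6.7, Theorem 1]{BLR}, the components of the fibre disjoint from the section can be contracted. After shrinking the base, the result is a normal quasi-projective surface whose singular points $y_1,\dots,y_r$ have the required links.

Fix $i$, and let $E$ be the exceptional curve over $y_i$. Every function vanishing at $y_i$ pulls back to a section of $\mathcal O(-Z_i)$. Consider the condition
\begin{itemize}
\item[$(*)$] the restriction of this section to $E$ has only simple zeros, all at smooth points of $E$.
\end{itemize}
By (\ref{acampo}), a function satisfying $(*)$ has $\chi(F)=q(Z_i)=e(L_i)$. A local parameter $t$ on the base satisfies $(*)$, since its divisor is $Z_i+C$ near $E$. Write $t=\sum g_jx_j$, where the $x_j$ are the coordinates of an embedding centred at $y_i$. The linear form $\sum g_j(y_i)x_j$ induces the same section on $E$ as $t$ does. As $(*)$ is an open condition, a general linear form satisfies it.
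\end{proof}

In particular, for $c=2$ the number $e(L)$ is the Euler characteristic of a skeleton. So $\delta_k(L)\ge0$ in this case too, by (\ref{skel}). For $k=\cc$ it is rarely zero.

\begin{prop}\label{zero}
Let $c=2$. Then $\delta_\cc(L)=0$ if and only if, on the minimal resolution, $E$ is a tree of smooth curves with normal crossings, $Z=E$, and $E^2=-1$. In particular, $\delta_\cc(L)>0$ for rational singularities.
\end{prop}

\begin{proof}
We have $b_1(L)=b_1(E)$ and $K\cdot E=2p_a(E)-2-E^2$. Hence
$$\delta_\cc(L)=\big(2p_a(E)-b_1(E)\big)+(-E^2-1)+(Z-E)\cdot K+\big(-Z\cdot(Z-E)\big).$$
All four terms are nonnegative, and the first vanishes exactly when $E$ is a tree of smooth curves with normal crossings. If the second and fourth vanish, then $-1=E^2=Z^2+(Z-E)^2$, which forces $Z=E$. The converse is clear. For a rational singularity, $p_a(E)=0$, so $E^2=-2-K\cdot E\le-2$.
\end{proof}

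\section{Characteristic cycles}

We recall the index formula, in a form valid over any field, and then estimate the multiplicities that appear in it. The section ends with the proofs of Theorem \ref{main} and Corollary \ref{cor}.

Let $P$ be a constructible complex of $k$-vector spaces on $G$, with characteristic cycle $CC(P)=\sum_Vm_V(P)[T^*_VG]$. Choose a general point $x\in V$, a transversal slice $N$ to $V$ at $x$, and a general linear form $\ell$ on $N$ vanishing at $x$. Let $F$ be the Milnor fibre of $\ell$ on $N$. Then
\begin{equation}\label{mult}
m_V(P)=(-1)^{\dim V}\big(\chi(P_x)-\chi(F,P)\big).
\end{equation}
This is the Euler characteristic of the Morse complex, the suitably shifted cone of $P_x\to R\Gamma(F,P)$. If $P$ is perverse, the Morse complex is concentrated in degree zero, so $m_V(P)\ge0$; see \cite[Theorem 10.3.12]{KS} and \cite[\S3]{VW}.

The Gaussian degree of $T_V^*G$ is the degree of its projection to $\fg^*$, the dual of the Lie algebra of $G$. It equals $\MLdeg(V)$ by \cite[Lemma 2.1]{BW}. The index formula therefore takes the following form.

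\begin{theorem}[{\cite[Theorem 1.3]{FK}}]\label{fk}
$\chi(G,P)=\sum_Vm_V(P)\MLdeg(V)$.
\end{theorem}

Both sides depend only on the function $x\mapsto\chi(P_x)$, and every constructible function comes from a complex over $\cc$. So the formula holds for every $k$.

Let $P_k$ be the intersection complex of $X$ over $k$, shifted so as to be perverse. Then $\chi(G,P_k)=(-1)^dI\chi(X;k)$ and $m_X(P_k)=1$. The first lemma is essentially the argument of \cite{VW}.

\begin{lemma}\label{modp}
For every $V$ we have $m_V(P_k)\le m_V(P_\cc)$.
\end{lemma}

\begin{proof}
Only the characteristic of $k$ matters, so we may take $k=\ff_p$. Let $P$ be the intermediate extension of $\zz_{X_{\reg}}[d]$ for the middle perversity \cite[\S3.3]{BBD}. The kernel of multiplication by $p$ on $P$ is a subobject supported on $X_{\sing}$, hence zero. So $P\otimes^L\ff_p$ is perverse. Its stalks have the same Euler characteristics as those of $P\otimes\cc=P_\cc$, so the two complexes have the same characteristic cycle. On $X_{\reg}$ it restricts to $\ff_p[d]$, so $P_{\ff_p}$ is one of its composition factors. The other factors have effective characteristic cycles.
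\end{proof}

\begin{lemma}\label{slice}
Let $V\subset X$ be an irreducible closed subvariety of codimension $c$. Then
$$m_V(P_k)\ge\sum_{S:\ \nu(S)=V}(-1)^c\big(h_k(L_S)-\chi(F_S)\big),$$
where $S$ runs over components of $\tX_{\sing}$, and $F_S$ is the Milnor fibre of a function with an isolated critical point on a transversal slice to $S$. If $X$ is normal and $V$ is a component of $X_{\sing}$, then equality holds and the function is a general linear form.
\end{lemma}

\begin{proof}
Choose Whitney stratifications of $\tX$ and $X$, compatible with $V$ and with the components of $\tX_{\sing}$, such that $\nu$ maps each stratum onto a stratum by an \'etale map. Choose general $x$, $N$, $\ell$ as above, and put $Y=\nu^{-1}(N\cap X)$ and $f=\ell\circ\nu$.

Since $\nu$ is finite and birational, $P_k=\nu_*\widetilde P_k$, where $\widetilde P_k$ is the perverse intersection complex of $\tX$. So the Morse complex of $P_k$ at $x$ is a direct sum over the points $y\in\nu^{-1}(x)$. Each summand is concentrated in degree zero. Its dimension is
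$$m_y=(-1)^{\dim V}\big(\chi((\widetilde P_k)_y)-\chi(F_y,\widetilde P_k)\big)\ge0,$$
where $F_y$ is the Milnor fibre of $f$ on $(Y,y)$.

For each $S$ with $\nu(S)=V$, pick $y\in S$ over $x$. As $x$ is general, these points are distinct, and $(Y,y)$ is a transversal slice to $S$ at a general point. Near $x$, the form $\ell$ has no critical points on the strata of $(N\cap X)\setminus\{x\}$. So $f$ has none on $Y\setminus\{y\}$ near $y$. The fibre $F_y$ lies in $\tX_{\reg}$, whence $\chi(F_y,\widetilde P_k)=(-1)^d\chi(F_y)$. The stalk of $\widetilde P_k[-d]$ at $y$ has cohomology $H^i(L_S;k)$ in degrees $i<c$, and none in higher degrees. Therefore
$$m_y=(-1)^c\big(h_k(L_S)-\chi(F_y)\big).$$
Summing over $y$ proves the inequality. If $X$ is normal, there is only one summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{slice} and Proposition \ref{milnor},
$$m_V(P_k)\ge\sum_{\nu(S)=V}\delta_k(L_S).$$
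All multiplicities and all maximum likelihood degrees are nonnegative, and $m_X(P_k)=1$. So Theorem \ref{fk} gives the first inequality. The second follows from Theorem \ref{fk} and Lemma \ref{modp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion it suffices to check the well-known fact that $\MLdeg(V)=0$ implies $I\chi(V;\cc)=0$. If $\MLdeg(V)=0$, the image of $T_V^*G$ in $\fg^*$ has positive codimension. Let $\mathfrak a_\lambda\subset\fg$ be the conormal space of the image at a general point $\lambda$. Since $T_V^*G$ is Lagrangian, the fibre over $\lambda$ has the constant tangent space $\mathfrak a_\lambda\neq0$. The fibre is algebraic, so its components are cosets of a subtorus. There are only countably many subtori, so the same subtorus $T$ occurs for all general $\lambda$. Then $V$ is stable under $T$, so $V\cong T\times V/T$ and $I\chi(V;\cc)=0$.

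If $\tX$ has isolated singularities, then $I\chi(X;k)=\chi(\tX_{\reg})+\sum_yh_k(L_y)$, which gives (\ref{isol}).
\end{proof}

\section{Examples}

We begin with the varieties that attain the bound.

\begin{proof}[Proof of Theorem \ref{sharp}]
Take the surface of Proposition \ref{realize}, and an affine open subset containing all the $y_i$. Choose generators $p_1,\dots,p_{n-1}$ of its coordinate ring, and put $p_n=1-p_1-\dots-p_{n-1}$. After adding general constants to the generators, no $p_j$ vanishes at any $y_i$. Removing the zero loci of the $p_j$ gives a very affine surface $X_0\subset\{\sum p_j=1\}$.

Let $X=X_0\times(\cc\setminus\{0,1\})^{d-2}$, embedded by iterating the map $(p,s)\mapsto(sp,(1-s)p)$. This is a closed embedding into a torus, and the coordinates still sum to one. The singular locus of $X$ consists of the smooth varieties $S_i=\{y_i\}\times(\cc\setminus\{0,1\})^{d-2}$. By Huh's theorem, $\MLdeg(S_i)=(-1)^{d-2}\chi(S_i)=1$.

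Together with $X_{\reg}$, the $S_i$ form a Whitney stratification. Lemma \ref{slice} and Proposition \ref{realize} give
$$CC(P_k)=[T_X^*G]+\sum_i\delta_k(L_i)[T_{S_i}^*G].$$
Now apply Theorem \ref{fk}.
\end{proof}

\begin{ex}
At a rational surface singularity, the maximal ideal generates $\mathcal O(-Z)$ on a resolution \cite{Art}. By Bertini's theorem, a general linear form satisfies $(*)$. So (\ref{isol}) is an equality for normal surfaces with rational singularities. By Proposition \ref{zero}, Theorem \ref{bw} is strict for every singular surface of this kind.

For the cone over the rational normal curve of degree $m$, we have $e(L)=2-m$. Hence $\delta_\cc(L)=m-1$, and $\delta_k(L)\ge m-2$ for every $k$. So changing the field cannot replace the correction terms.
\end{ex}

\begin{ex}
Let $X_r$ be the model of symmetric $m\times m$ matrices of rank at most $r$, as in \cite{HRS}. Its points are the nonzero $p_{ij}$, $i\le j$, with sum one, such that the symmetric matrix with entries $p_{ij}$ off the diagonal and $2p_{ii}$ on it has rank at most $r$. The variety $X_r$ is normal. By \cite[\S1]{LR},
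$$CC(P_\cc)=[T^*_{X_r}G]+[T^*_{X_{r-1}}G]$$
if $r\ge2$ and $m-r$ is odd, and $CC(P_\cc)=[T^*_{X_r}G]$ otherwise.

In the first case, the slice to $X_{r-1}$ is $\cc^c/\pm1$ with $c=m-r+1$ even, and its link is $\mathbb{RP}^{2c-1}$. Here $h_\cc=1$ and $h_{\ff_2}=0$, so Lemma \ref{slice} gives $m_{X_{r-1}}(P_{\ff_2})=0$. By Lemma \ref{modp}, $CC(P_{\ff_2})=[T^*_{X_r}G]$ in all cases. Therefore
$$\MLdeg(X_r)=(-1)^dI\chi(X_r;\ff_2)\quad\text{for all } m \text{ and } r.$$
In the first case, Theorem \ref{bw} exceeds the true value by $\MLdeg(X_{r-1})$. For $m=5$, the computations of \cite{HRS} give $\MLdeg(X_4)=270$ and $\MLdeg(X_3)=1394$, which accounts for the numbers in Section 1.
\end{ex}

\section{A counterexample}

We now construct a surface for which (\ref{isol}) is not attained anywhere in the homeomorphism class. Let
$$Y=\{x_1^6+x_2^{10}+x_3^{15}=0\}\subset\cc^3,\qquad u_1=x_1^6-1,\quad u_2=x_2^{10}-1,\quad u_3=x_3^{15}+2,$$
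so that $u_1+u_2+u_3=0$ on $Y$. Put
$$X=Y\setminus\{u_1u_2u_3=0\},\qquad U=X\setminus\{0\}=X_{\reg}.$$
The $31$ linear factors of the $u_i$ embed $X$ as a closed subvariety of a torus.

The blow-up with weights $(5,3,2)$ resolves the origin. Its exceptional curve $E$ is smooth of genus $11$, and $E^2=-1$. Thus
\begin{equation}\label{qm}
q(mE)=-m^2-20m,\qquad e(L)=q(E)=-21.
\end{equation}
A general linear form vanishes to order two along $E$, and its strict transform meets $E$ transversally in two points. So its Milnor fibre has Euler characteristic $q(2E)=-44$. Lemma \ref{slice} and Theorem \ref{fk} give
$$\MLdeg(X)=\chi(U)-44.$$

\begin{prop}\label{rigid}
If a very affine variety $X'$ is homeomorphic to $X$, then $\MLdeg(X')\le\chi(U)-44$.
\end{prop}

The proof depends on recognizing the singularity of $X'$ from its global topology.

\begin{lemma}\label{shape}
The normalization $\tX'$ of such an $X'$ is homeomorphic to $X$ and has exactly one singular point. At that point it is defined by an equation
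$$\xi_1^{a_1}+\xi_2^{a_2}+\xi_3^{a_3}+(\text{terms of higher weighted degree})=0,\qquad a_i\le30.$$
\end{lemma}

\begin{proof}
The number of local branches is a topological invariant, so $\tX'\to X'$ is a homeomorphism. By Mumford's theorem \cite{Mu}, the singular points of a normal surface are those with nontrivial local fundamental group. Hence $\tX'$ has one singular point, and its regular locus $U'$ is homeomorphic to $U$. We identify the cohomology groups of $U$ and $U'$.

\emph{Step 1: four pencils.} For $i=1,2,3$, let $C_i=\{u_i\ne0\}\subset\cc$, and let $f_i=x_i:U\to C_i$. Let $f_0=-u_1/u_3$, which maps $U$ to $C_0=\cc\setminus\{0,1\}$. All four maps are surjective with irreducible general fibre. For $f_0$, the fibre over $t$ is the Kummer cover of the punctured $u_3$-line given by
$$x_1^6=1-tu_3,\qquad x_2^{10}=1+(t-1)u_3,\qquad x_3^{15}=u_3-2,$$
and the three branch points are distinct for general $t$.

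Put $V_i=f_i^*H^1(C_i;\zz)$. The cone $Y$ is contractible, and $Y\setminus X$ consists of $31$ irreducible curves in its regular locus. So
$$H^1(X;\zz)=V_1\oplus V_2\oplus V_3\subset H^1(U;\zz).$$
The lattice $V_0$ has the basis $[u_1]-[u_3]$, $[u_2]-[u_3]$, where $[u]$ denotes the class of a unit $u$.

We use the following theorem of Arapura \cite[Proposition V.1.7]{Ara}. For a smooth quasi-projective variety, consider the set of rank one local systems with nonzero $H^1$. Its positive-dimensional components through the trivial local system are exactly the tori $f^*H^1(C;\cc^*)$, where $f$ is a surjective morphism with connected general fibre onto a smooth curve $C$ with $\chi(C)<0$. This set is a topological invariant. So there are such morphisms $f_i':U'\to C_i'$ with $f_i'^*H^1(C_i';\zz)=V_i$.

\emph{Step 2: units.} An integral class in $H^1$ of a smooth variety is the class of a unit if and only if it lies in the Hodge piece $F^1$, and the unit is then unique up to a constant; see \cite{De}. By Step 1, the $V_i$ define mixed Hodge substructures of $H^1(U')$. For distinct $i,j\in\{1,2,3\}$, we have
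$$V_i\cap(V_0+V_j)=\zz[u_i].$$
A substructure of rank one has type $(1,1)$. So $[u_i]$ is the class of a unit $u_i'$ on $C_i'$. In particular, $C_1',C_2',C_3'$ are affine, with Euler characteristics $-5,-9,-14$. The logarithmic form $du_i'/u_i'$ has at most $-\chi(C_i')$ zeros, counted with multiplicity. Hence, in a suitable coordinate at any point of $C_i'$,
$$\log u_i'=\text{const}+\xi_i^{b_i},\qquad 1\le b_i\le15.$$

It also follows that $H^1(C_0')$ has rank two and type $(1,1)$. So $C_0'\cong\cc\setminus\{0,1\}$, and $u_1'/u_3'$, $u_2'/u_3'$ are pulled back from a basis of its units modulo constants. These two functions therefore map $U'$ into a curve $R\subset(\cc^*)^2$ obtained from the line $\{(t,1-t)\}$ by a monomial automorphism and a translation. Define
$$W=\{(u_1'/u_3',\,u_2'/u_3')\in R\}\subset C_1'\times C_2'\times C_3'.$$

\emph{Step 3: the singularities of $W$.} In logarithmic coordinates, the curve $R$ is smooth and has no inflection point, since the slope $d\log(1-t)/d\log t=t/(t-1)$ has nonvanishing derivative. Near any point, $W$ has an equation
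$$\psi(s_1-s_3,\ s_2-s_3)=0,\qquad s_i=\xi_i^{b_i},$$
where $\psi$ is a local equation of $R$ in logarithmic coordinates. The three $s_i$-axes map to three distinct lines. At most one of these is tangent to $R$, and then with contact of order exactly two. After rescaling the $\xi_i$, the equation therefore has the form in the statement, with $a_i=b_i$ or $a_i=2b_i$. In particular, $W$ has only isolated hypersurface singularities, so it is normal.

\emph{Step 4: comparison with $\tX'$.} By normality, $(f_1',f_2',f_3')$ extends to a morphism $\Phi:\tX'\to W$. Each coordinate of the torus containing $X'$ is a unit whose class lies in $V_1\oplus V_2\oplus V_3$. This is a direct sum of mixed Hodge structures, so the coordinate is a product of units pulled back from the $C_i'$. Thus the finite injective map from $\tX'$ to the torus factors through $\Phi$, and $\Phi$ is finite and injective. By Zariski's main theorem, $\Phi$ is an isomorphism onto a connected component of $W$.
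\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The singular points of $\tX'$ and $X$ have the same local fundamental group. By \cite{Ne}, this group determines the minimal good resolution graph, except for cyclic quotients and cusps. So the graph for $\tX'$ is also a single curve of genus $11$ and self-intersection $-1$.

Let $a_1,a_2,a_3$ be as in Lemma \ref{shape}, let $l$ be their least common multiple, and put $w_i=l/a_i$. The blow-up with weights $w_i$ shows that the terms of higher degree do not affect the graph. The graph of $\sum\xi_i^{a_i}=0$ is star-shaped, with one branch for each orbit of $\cc^*$ with nontrivial finite stabilizer \cite{OW}. There are no branches, so the $w_i$ are pairwise coprime. The weighted blow-up is then a resolution, and its exceptional curve $E$ satisfies
$$E^2=-\frac{l}{w_1w_2w_3},\qquad 2g(E)-2=\frac{l\,(l-w_1-w_2-w_3)}{w_1w_2w_3}.$$
Hence $l=w_1w_2w_3$ and $w_1w_2w_3-w_1-w_2-w_3=20$.

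Suppose that one weight, say $w_1$, equals $1$. Then $(w_2-1)(w_3-1)=22$, so $a_1=w_2w_3$ is $46$ or $36$. This contradicts $a_1\le30$. So all weights are at least two, and every function vanishing at the singular point vanishes to order at least two along $E$.

By Proposition \ref{milnor} and (\ref{qm}), the Milnor fibre $F$ in Lemma \ref{slice} satisfies $\chi(F)\le-44$. That lemma and Theorem \ref{fk} give
$$\MLdeg(X')\le I\chi(X';\cc)-\big(h_\cc(L)-\chi(F)\big)=\chi(U)+\chi(F)\le\chi(U)-44.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Proposition \ref{rigid}, $B(X)=\chi(U)-44=\chi(U)+e(L)-23$. Let $X_0$ be the surface that Theorem \ref{sharp} provides for the single link $L$. By Proposition \ref{zero}, $\delta_\cc(L)=0$, so
$$\MLdeg(X_0)=I\chi(X_0;\cc)=\chi((X_0)_{\reg})+e(L).$$
Since $I\chi$ is invariant under homeomorphisms, Theorem \ref{bw} shows that this number is $B(X_0)$.
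\end{proof}

\end{document}
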